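\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pr}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{A short proof of the local law for products of independent non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent $N\times N$ matrices with independent centred entries of variance $\frac1N$.
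Nemish proved, for entries with subexponential tails, that away from the origin and the unit circle the eigenvalues of $X_1\cdots X_n$ follow the density
\[
  \frac{1}{n\pi}1_{|w|<1}|w|^{\frac2n-2}
\]
down to the scale $N^{-1/2+\eps}$.
We give a short proof of this theorem, in which the only probabilistic estimate quoted from the random matrix literature is the moment inequality for quadratic forms.
In particular, no Littlewood--Offord theory is needed, even for discrete entries.
We bound the smallest singular value only at the point of a small circle where the characteristic polynomial is largest, and at that point an elementary argument suffices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the eigenvalues of a product of a fixed number of independent non-Hermitian random matrices.
Its purpose is to give a simple and self-contained proof of the local law for such a product.
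We first recall what is known.

\emph{Global regime.}
For one matrix with iid centred entries of variance $N^{-1}$, the empirical spectral distribution tends to the uniform law on the unit disk \cite{TaoVuKris}.
For a product of $n$ such matrices, G\"otze and Tikhomirov \cite{GotzTikh} and O'Rourke and Soshnikov \cite{OrouSosh} identified the limit as the law with density
\[
  \sigma(w):=\frac{1}{n\pi}1_{|w|<1}|w|^{\frac2n-2}.
\]

\emph{Intermediate and local regimes.}
Bourgade, Yau and Yin \cite{BourYauYin} showed that in the bulk the circular law remains valid on all scales above $N^{-1/2}$; see also Tao and Vu \cite{TaoVuNHLoc}.
Nemish \cite{Nemi} extended this to products.
A second proof for products is due to G\"otze, Naumov and Tikhomirov \cite{GotzNaumTikh}, who also weakened the moment assumptions and replaced the factor $N^\eps$ in the error by a power of $\log N$.
Both proofs control a Stieltjes transform on a two-dimensional domain, up to the edges of the singular value spectrum.
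Both also import a bound on the smallest singular value, which rests on the Littlewood--Offord theory of \cite{TaoVuCirc,RudeVers}.
Alt, Erd\H{o}s and Kr\"uger \cite{AltErdoKrug} proved a local law for one matrix with a variance profile, working only on the imaginary axis.
They require comparable variances and entries with a density, so their theorem does not cover the linearisation of a product.

We now state the result.
Fix $n\geq1$, and let $X_1,\ldots,X_n$ be $N\times N$ matrices whose entries are independent real or complex random variables.
We assume that every entry $x$ satisfies
\begin{equation}\label{eq:moments}
  \EE x=0,\qquad \EE|x|^2=\frac1N,\qquad \EE|\sqrt N x|^p\leq C_p\quad\text{for all }p\geq1 .
\end{equation}
The last condition follows from the uniform subexponential decay assumed in \cite{Nemi}.
An event holds \emph{with overwhelming probability} (w.o.p.) if for every $D>0$ its probability is at least $1-N^{-D}$ for large $N$.
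We write $A\prec B$, or $A=O_\prec(B)$, if for every $\eps>0$ we have $|A|\leq N^\eps B$ w.o.p.

Let $f$ be a $C^2$ function on $\CC$ which is supported in a fixed disk and may depend on $N$.
For $d>0$ and $w_0\in\CC$ put
\[
  f_{w_0}(w):=N^{2d}f(N^d(w-w_0)).
\]
We denote Lebesgue measure on $\CC$ by $d^2w$.

\begin{thm}\label{thm:main}
Let $\mu_1,\ldots,\mu_N$ be the eigenvalues of $X_1\cdots X_n$.
Let $d\in(0,1/2]$ and $\tau>0$, and suppose that $|w_0|\geq\tau$ and $|1-|w_0||\geq\tau$.
Then for every $K>0$
\begin{equation}\label{eq:main}
  \frac1N\sum_{j=1}^Nf_{w_0}(\mu_j)-\int f_{w_0}(w)\sigma(w)\,d^2w
  \prec N^{-1+2d}\|\Delta f\|_{L_1}+N^{-K}\|\nabla f\|_\infty .
\end{equation}
In particular, the left-hand side is $O_\prec(N^{-1+2d}\|\Delta f\|_{L_1})$ if $f$ does not depend on $N$, and more generally if $\|\nabla f\|_\infty\leq N^C$ and $\|\Delta f\|_{L_1}\geq N^{-C}$ for some constant $C$.
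\end{thm}

\begin{rem}
This is the main theorem of \cite{Nemi}.
There the test function is subject to $f\geq0$, $\|f\|_\infty\leq C$ and $\|\nabla f\|_\infty\leq N^C$.
When $f$ depends on $N$, a normalisation from below has to be understood as well.
Otherwise every $f\geq0$ could be scaled down to meet these conditions, and the bound $N^{-1+2d}\|\Delta f\|_{L_1}$, which is homogeneous in $f$, is false in that generality.
To see this, take $n=1$, entries $\pm N^{-1/2}$, $w_0=1/2$ and $d=1/4$.
The possible values of $N^d(\mu_j-w_0)$ in the unit disk form a finite set $\Sigma$, and w.o.p.\ one of them occurs.
The average over $\xi\in\Sigma$ of sufficiently fine mollifications of $\log_+(1/|w-\xi|)$ is a function $f\geq0$ with $\|f\|_{L_1}+\|\Delta f\|_{L_1}=O(1)$ and $f\geq N$ on $\Sigma$.
For this $f$ the left-hand side of \eqref{eq:main} is w.o.p.\ at least $N^{2d}-O(1)$.
\end{rem}

\begin{rem}
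The entries need not be identically distributed, and their real and imaginary parts may be dependent.
As in \cite{Nemi}, we do not treat the origin or the unit circle.
We also do not recover the refinements of \cite{GotzNaumTikh}, whose statement includes the origin.
\end{rem}

\emph{Outline of the proof.}
In Section~\ref{sec:reduction} we pass to the block cyclic matrix $X$ of \cite{BurdJaniWacl} and use Girko's Hermitization \cite{Girk}.
As in \cite{TaoVuNHLoc,AltErdoKrug}, we integrate the Stieltjes transform along the imaginary axis.
This reduces Theorem~\ref{thm:main} to two estimates.
Sections~\ref{sec:notation} and~\ref{sec:tools} contain notation and standard tools.

The first estimate, proved in Section~\ref{sec:concentration}, is the concentration of the Stieltjes transform.
On the imaginary axis its partial traces are positive numbers.
We use this to bound them at each value of the spectral parameter separately, with no bootstrap.
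Resampling one row and one column then gives the self-consistent equations with the optimal error in a single step.
This replaces the decoupling lemma and the iteration of \cite{Nemi}.
It is a form of the Stein-type method of \cite{GotzNaumTikh}, and is close to Chatterjee's use of exchangeable pairs \cite{Chat}.
The equations are a case of the system in \cite{AltErdoKrug}, and as there the equality of two traces is essential for their stability.
We prove stability by monotonicity and a few identities, without inverting a linearised operator.
A multiplicative descent in the spirit of \cite{CaccMaltSchl} selects the right solution.

The second estimate, proved in Section~\ref{sec:smallest}, is the main new point.
By subharmonicity, it is enough to bound the smallest singular value at \emph{one} point of each small circle.
If the bound failed at the point where the characteristic polynomial is largest, then a column of the adjugate matrix, evaluated at $k$ points of the circle, would give $k$ approximate eigenvectors that do not depend on a certain row.
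That row would have to satisfy $k$ independent linear constraints, and by Odlyzko's argument \cite{Odly} this has probability at most $e^{-ck}$.
We take $k\approx(\log N)^2$.

We have not found this argument in the literature, but it has relatives.
Smoothing by a small shift of the matrix is used in \cite{GotzNaumTikh}.
Values of a characteristic polynomial at several points, viewed as affine functions of one row, appear in \cite{Han}.
For global laws, other ways around the classical invertibility estimates are given by Sah, Sahasrabudhe and Sawhney \cite{SahSahaSawh} and, for entries without atoms, by Han and Song \cite{HanSong}.

\section{Reduction to the Stieltjes transform concentration}
\label{sec:reduction}

Throughout, $N$ is large and $0<\tau<1$.
The constants $C,c>0$ may depend on the fixed parameters, such as $n$, $\tau$, $K$ and the $C_p$, and on nothing else.
All bounds $\prec$ are uniform in the remaining parameters.
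Block indices $a,b$ belong to $\ZZ/n\ZZ$.

\emph{Linearisation.}
Put $P:=X_1\cdots X_n$ and $\chi(w):=\det(P-w)$, and let
\[
  X:=\begin{pmatrix}
    0&X_1&&\\
    &\ddots&\ddots&\\
    &&0&X_{n-1}\\
    X_n&&&0
  \end{pmatrix}
\]
(with $X=X_1$ if $n=1$).
The matrix $X^n$ is block diagonal.
Its blocks $P_a:=X_aX_{a+1}\cdots X_{a+n-1}$ all have characteristic polynomial $\chi$.
Since $X$ is similar to $e^{2\pi\sqrt{-1}/n}X$, the $n$ factors $X-e^{2\pi\sqrt{-1}j/n}z$ of $X^n-z^n$ have determinants of equal modulus.
Hence
\begin{equation}\label{eq:det}
  |\det(X-z)|=|\chi(z^n)|.
\end{equation}
By \eqref{eq:moments} the Hilbert--Schmidt norm satisfies $\|X\|_\HS^2\prec N$, so $\|X\|\leq N$ w.o.p.

\emph{Hermitization.}
Let $s_1(z)\leq\ldots\leq s_{nN}(z)$ be the singular values of $X-z$.
For $\eta>0$ define
\[
  m(z,\eta):=\frac1{nN}\sum_{l=1}^{nN}\frac{\eta}{s_l(z)^2+\eta^2}.
\]
Up to a factor $\sqrt{-1}$, this is the Stieltjes transform at $\sqrt{-1}\eta$ of the symmetrised singular value distribution.
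Let $m_c=m_c(z,\eta)$ be the positive solution of
\begin{equation}\label{eq:mc}
  (\eta+m_c)^2+|z|^2-1=\frac{\eta}{m_c},
  \qquad\text{that is,}\qquad
  m_c=\frac{\eta+m_c}{(\eta+m_c)^2+|z|^2}.
\end{equation}
The difference of the two sides of the first equation increases from $-\infty$ to $\infty$ as a function of $m_c>0$, with positive derivative.
So $m_c$ exists, is unique and is smooth in $\eta$.
The second equation gives $m_c(\eta+m_c)\leq1$, and then the first gives two more bounds:
\begin{equation}\label{eq:mcbounds}
  m_c\leq\min\{1,\eta^{-1}\},\qquad
  (\eta+m_c)^2\geq1-|z|^2,\qquad
  \frac\eta{m_c}\geq\max\{\eta,|z|^2-1\}.
\end{equation}
As $\eta\downarrow0$, every limit point $t$ of $m_c$ satisfies $t(t^2+|z|^2-1)=0$ and $t^2\geq1-|z|^2$.
Thus $m_c^2\to\max\{1-|z|^2,0\}$.

The following two theorems are proved in Sections~\ref{sec:concentration} and~\ref{sec:smallest}.

\begin{thm}\label{thm:conc}
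Fix $\gamma\in(0,1)$.
Uniformly in $|z|\geq\tau$, $|1-|z||\geq\tau$ and $N^{-1+\gamma}\leq\eta\leq N^3$,
\[
  m(z,\eta)-m_c(z,\eta)\prec\frac1{N\eta}.
\]
\end{thm}

\begin{thm}\label{thm:smallest}
Fix $K\geq2$ and let $r=N^{-K}$.
Uniformly in $\tau\leq|w|\leq N^{n+1}$, the following holds w.o.p.
If $w_*$ maximises $|\chi|$ on the circle $\{w':|w'-w|=r\}$ and $z_*^n=w_*$, then
\[
  s_1(z_*)\geq e^{-C(\log N)^3}.
\]
\end{thm}

We combine them to estimate the characteristic polynomial.
Define
\[
  \Dc_\tau:=\{w:\tau\leq|w|\leq N^{n+1},\ |1-|w||\geq\tau\},
  \qquad
  \Phi(w):=\begin{cases}\frac n2(|w|^{2/n}-1),&|w|\leq1,\\ \log|w|,&|w|>1.\end{cases}
\]
Direct differentiation gives $\Delta\Phi=2\pi\sigma$ on $\Dc_\tau$.

\begin{pr}\label{pr:max}
Fix $K\geq2$ and let $r=N^{-K}$.
Uniformly in $w\in\Dc_\tau$,
\[
  T_r(w):=\max_{|w'-w|=r}\log|\chi(w')|=N\Phi(w)+O_\prec(1).
\]
\end{pr}

\begin{proof}
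Let $z^n=w$.
Then $|z|\leq N^2$, and Theorem~\ref{thm:conc} applies to $z$ with a smaller $\tau$.
Fix $\gamma\in(0,1)$, and put $\eta_0:=N^{-1+\gamma}$, $\eta_1:=N^3$ and
\[
  L(z,\eta):=\frac1{2nN}\sum_l\log(s_l(z)^2+\eta^2),
  \qquad
  L_c(z,\eta):=\frac12\log\big((\eta+m_c)^2+|z|^2\big)-\frac{m_c^2}2 .
\]
We have $\partial_\eta L=m$.
By \eqref{eq:mc}, $\partial_\eta L_c=m_c(1+\partial_\eta m_c)-m_c\partial_\eta m_c=m_c$, and $nL_c(z,0+)=\Phi(w)$.
At $\eta=\eta_1$, both $L$ and $L_c$ equal $\log\eta_1+O(N^{-2})$ on the event $\|X\|\leq N$.
Integrating Theorem~\ref{thm:conc} over $[\eta_0,\eta_1]$ (see Lemma~\ref{lem:moments}) gives $L(z,\eta_0)-L_c(z,\eta_0)\prec N^{-1}$.
Since $m_c\leq1$, also $|L_c(z,\eta_0)-L_c(z,0+)|\leq\eta_0$.
Therefore
\begin{equation}\label{eq:regularised}
  nNL(z,\eta_0)=N\Phi(w)+O_\prec(N^\gamma),\qquad m(z,\eta_0)\prec1 .
\end{equation}

Let $w_*$ be as in Theorem~\ref{thm:smallest}, and choose its $n$th root $z_*$ with $|z_*-z|\leq CN^{-2}$.
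Singular values are $1$-Lipschitz in $z$, so replacing $z$ by $z_*$ changes $L(z,\eta_0)$ by $O(N^{-1})$ and $m(z,\eta_0)$ by $O(1)$.
Hence \eqref{eq:regularised} holds with $z_*$ in place of $z$.
Put $t_l:=\eta_0^2/s_l(z_*)^2$.
From \eqref{eq:det}, the inequality $\log(1+t)\leq(1+\log(1+t))\frac t{1+t}$ and Theorem~\ref{thm:smallest}, we get w.o.p.
\[
  0\leq nNL(z_*,\eta_0)-T_r(w)=\frac12\sum_l\log(1+t_l)
  \leq C(\log N)^3\sum_l\frac{t_l}{1+t_l}.
\]
The last sum equals $nN\eta_0m(z_*,\eta_0)\prec N^\gamma$.
As $\gamma$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $h:=f_{w_0}$.
If $|w_0|\geq2N^n$, both terms on the left of \eqref{eq:main} vanish on the event $\|X\|\leq N$.
Otherwise $h$ is supported in $\Dc_{\tau/2}$.
Let $\delta:=N^{-K-2}$ and
\[
  U(w):=\sum_{j=1}^N\log\max\{|\mu_j-w|,\delta\}.
\]
This is the mean of $\log|\chi|$ over the circle of radius $\delta$ around $w$.
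Moreover, if $|w'-w|=\delta/N$, then $|\mu_j-w'|\leq(1+\frac1N)\max\{|\mu_j-w|,\delta\}$.
Thus
\[
  T_{\delta/N}(w)-1\leq U(w)\leq T_\delta(w),
\]
and Proposition~\ref{pr:max} gives $U(w)-N\Phi(w)\prec1$ uniformly in $w\in\Dc_{\tau/2}$.
Both $U$ and $N\Phi$ are $N^C$-Lipschitz there.
A union bound over a net of polynomial size shows that
\begin{equation}\label{eq:sup}
  \sup_{w\in\Dc_{\tau/2}}|U(w)-N\Phi(w)|\prec1 .
\end{equation}
By Green's formula, $\frac1{2\pi}\int\Delta h(w)\log\max\{|\mu-w|,\delta\}\,d^2w$ is the mean of $h$ over the circle of radius $\delta$ around $\mu$.
It differs from $h(\mu)$ by at most $\delta\|\nabla h\|_\infty$.
Also $\frac1{2\pi}\int\Phi\,\Delta h\,d^2w=\int h\sigma\,d^2w$.
Hence
\[
  \frac1N\sum_jh(\mu_j)-\int h\sigma\,d^2w
  =\frac1{2\pi N}\int(U-N\Phi)\,\Delta h\,d^2w+O(\delta\|\nabla h\|_\infty).
\]
Now use \eqref{eq:sup}, $\|\Delta h\|_{L_1}=N^{2d}\|\Delta f\|_{L_1}$ and $\|\nabla h\|_\infty=N^{3d}\|\nabla f\|_\infty$.
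\end{proof}

\section{Notations and definitions}
\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the norm in $L^p(\Pb)$.
For $2\times2$ matrices, $\prec$ refers to the operator norm.
Split $\{1,\ldots,nN\}$ into consecutive blocks $I_a$ of size $N$.
The entry $x_{ij}$ of $X$ vanishes unless $i\in I_a$ and $j\in I_{a+1}$ for some $a$.
Put $Y:=X-z$ and
\[
  G:=\begin{pmatrix}\eta&-Y\\Y^*&\eta\end{pmatrix}^{-1}
  =\begin{pmatrix}A&S^*\\-S&B\end{pmatrix},
\]
where
\[
  A=\eta(YY^*+\eta^2)^{-1},\qquad B=\eta(Y^*Y+\eta^2)^{-1},\qquad S=Y^*(YY^*+\eta^2)^{-1}.
\]
The singular value decomposition of $Y$ shows that
\begin{equation}\label{eq:ward}
  \|G\|\leq\frac1\eta,\qquad A^2\leq\frac A\eta,\qquad B^2\leq\frac B\eta,\qquad SS^*\leq\frac B\eta,\qquad
  \|G\|_\HS^2=\frac{\Tr A+\Tr B}\eta .
\end{equation}
The partial traces
\[
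  u_a:=\frac1N\sum_{i\in I_a}A_{ii},\qquad v_a:=\frac1N\sum_{i\in I_a}B_{ii}
\]
lie in $(0,1/\eta]$ and satisfy
\begin{equation}\label{eq:traces}
  \sum_au_a=\sum_av_a=nm .
\end{equation}
Replacing $(X,z)$ by $(X^*,\bar z)$ and reversing the order of the blocks preserves our assumptions and exchanges $u_a$ with $v_{-a}$.
This is what we mean below by \emph{symmetry}.

When an index $i$ is fixed, a prime marks objects built from the minor $X'$, obtained by deleting row $i$ and column $i$ of $X$.
Thus we have $G',A',B',S'$, which satisfy \eqref{eq:ward}, and $u_b',v_b'$, which are still normalised by $1/N$.
We write $\EE_i$ for the expectation conditional on $X'$.
Finally, put
\[
  \Psi:=\frac1{\sqrt{N\eta}},\qquad
  F(s,t):=\frac{\eta+s}{(\eta+s)(\eta+t)+|z|^2}\quad(s,t\geq0).
\]
Then $m_c=F(m_c,m_c)$ and $0\leq F\leq1/\eta$.
If $D$ denotes the denominator of $F$, then $\partial_sF=|z|^2/D^2$ and $\partial_tF=-(\eta+s)^2/D^2$.
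So $F$ increases in $s$ and decreases in $t$.
For $|z|\geq\tau$ and $s,t$ in a bounded interval,
\begin{equation}\label{eq:lipschitz}
  |\partial_sF|+|\partial_tF|\leq\frac C{\eta^2+|z|^2}\leq\frac{C}{\tau^2}.
\end{equation}

\section{Tools and Methods}
\label{sec:tools}

\subsection{Linear Algebra}

Fix $i\in I_a$.
Let $x$ and $y$ be row $i$ and column $i$ of $X$, with the entry $x_{ii}$ removed.
They are supported on $I_{a+1}$ and $I_{a-1}$ respectively, and $x,y,x_{ii},X'$ are independent.
Let $g_i$ be the $2\times2$ submatrix of $G$ with indices $i$ and $nN+i$.
If these two indices are listed first, then
\[
  G^{-1}=\begin{pmatrix}*&-W^*\\W&(G')^{-1}\end{pmatrix},
  \qquad
  W:=\begin{pmatrix}0&-y\\x^*&0\end{pmatrix}.
\]

\begin{lem}\label{lem:schur}
Put $\alpha_i:=\eta+xB'x^*$, $\beta_i:=\eta+y^*A'y$ and $\zeta_i:=z-x_{ii}+xS'y$.
Then $\alpha_i,\beta_i>0$,
\begin{equation}\label{eq:schur}
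  g_i^{-1}=\begin{pmatrix}\alpha_i&\zeta_i\\-\bar\zeta_i&\beta_i\end{pmatrix},
  \qquad
  A_{ii}=\frac{\beta_i}{\alpha_i\beta_i+|\zeta_i|^2},
\end{equation}
and
\begin{equation}\label{eq:rank2}
  G-\begin{pmatrix}0&0\\0&G'\end{pmatrix}
  =\begin{pmatrix}I\\-G'W\end{pmatrix}g_i\begin{pmatrix}I&W^*G'\end{pmatrix}.
\end{equation}
Moreover, $|u_b-u_b'|\leq4\Psi^2$ and $|v_b-v_b'|\leq4\Psi^2$ for all $b$.
\end{lem}

\begin{proof}
The identities are the Schur complement formula for the block decomposition above.
The matrix \eqref{eq:rank2} has rank at most $2$ and norm at most $2/\eta$.
So its trace against any orthogonal projection is at most $4/\eta$ in modulus.
\end{proof}

\subsection{Moment bounds}

\begin{lem}\label{lem:moments}
Let $\theta\geq N^{-C}$ be deterministic, and suppose that each moment of $Z$ is bounded by a power of $N$.
Then $Z\prec\theta$ if and only if, for all $p$ and $\eps$, we have $\|Z\|_p\leq N^\eps\theta$ for large $N$.
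\end{lem}

\begin{proof}
One direction is Markov's inequality.
For the other, apply the Cauchy--Schwarz inequality on the event $|Z|>N^{\eps/2}\theta$.
\end{proof}

By Minkowski's inequality, uniform bounds of this kind may be integrated over a parameter.
The next lemma is the one estimate that we quote.

\begin{lem}[{\cite[Lemma~B.26]{BaiSilv}}]\label{lem:quadratic}
Let $\xi$ be a vector with independent complex coordinates of mean zero and variance one, with $\EE|\xi_j|^p\leq C_p$ for all $p$ and $j$.
For every $p\geq2$ there is $C_p'$, depending only on $p$ and these bounds, such that every deterministic matrix $T$ satisfies
\[
  \|\xi^*T\xi-\Tr T\|_p\leq C_p'\|T\|_\HS .
\]
\end{lem}

We apply it conditionally on $X'$, with $\xi$ the random entries of $\sqrt NW$.
Bilinear forms in $x$ and $y$ correspond to off-diagonal blocks of $T$.
In particular, for any matrix $T$ determined by $X'$,
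\begin{equation}\label{eq:lde}
  W^*TW-\EE_iW^*TW\prec N^{-1}\|T\|_\HS .
\end{equation}

\subsection{Odlyzko's argument}

The following is an approximate version of the bound in \cite{Odly} on the probability that a random vector lies in a given subspace.

\begin{lem}\label{lem:odlyzko}
Let $x$ be a row of one of the matrices $X_a$.
Let $V$ be a deterministic $N\times k$ matrix whose smallest singular value is at least $\kappa>0$, where $k\leq N$.
Then for every deterministic row vector $b\in\CC^k$
\[
  \Pb\Big[|xV-b|\leq\frac\kappa{2N\sqrt k}\Big]\leq e^{-ck}.
\]
\end{lem}

\begin{proof}
Choose a set $J$ of $k$ rows of $V$ for which $|\det V_J|$ is maximal.
By Cramer's rule the entries of $VV_J^{-1}$ have modulus at most $1$.
Hence $\|V_J^{-1}\|\leq\sqrt{Nk}/\kappa$.
Condition on the $x_j$ with $j\notin J$, and multiply $xV-b$ by $V_J^{-1}$.
The event in question then implies $|\sqrt Nx_j-t_j|\leq\frac12$ for all $j\in J$, with deterministic $t_j\in\CC$.
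The variable $Z=|\sqrt Nx_j-t_j|^2$ satisfies $\EE Z=1+|t_j|^2$ and $\EE Z^2\leq C(\EE Z)^2$.
So $\Pb[Z>\frac14]\geq c$ by the Paley--Zygmund inequality, and the claim follows by independence.
\end{proof}

\section{Concentration of the Stieltjes transform}
\label{sec:concentration}

In this section $|z|\geq\tau$ and $N^{-1+\gamma}\leq\eta\leq N^3$, so that $N^{-2}\leq\Psi\leq N^{-\gamma/2}$.

\subsection{System of self-consistent equations}

Our goal is the following theorem.

\begin{thm}\label{thm:sce}
For all $a$,
\[
  u_a=F(u_{a-1},v_{a+1})+O_\prec(\Psi^2),\qquad v_a=F(v_{a+1},u_{a-1})+O_\prec(\Psi^2).
\]
\end{thm}

For $i\in I_a$, Lemma~\ref{lem:quadratic} and \eqref{eq:ward} give
\begin{equation}\label{eq:abz}
  |\alpha_i-\eta-v_{a+1}'|+|\zeta_i-z+x_{ii}|\prec\Psi\sqrt{v_{a+1}'},
  \qquad
  |\beta_i-\eta-u_{a-1}'|\prec\Psi\sqrt{u_{a-1}'} .
\end{equation}
Indeed, if $\Pi$ is the coordinate projection onto $I_{a+1}\setminus\{i\}$, then $\|\Pi B'\|_\HS^2$ and $\|\Pi S'\|_\HS^2$ are at most $Nv_{a+1}'/\eta$.
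The bound for $\beta_i$ is obtained in the same way.

\begin{lem}\label{lem:bounded}
There is a constant $C_0\geq1$ such that w.o.p.\ $u_a,v_a\leq C_0$ for all $a$.
\end{lem}

\begin{proof}
Let $\theta:=N^{-\gamma/4}$.
By \eqref{eq:abz}, Lemma~\ref{lem:schur} and $x_{ii}\prec N^{-1/2}$, w.o.p.\ we have for all $a$ and all $i\in I_a$
\[
  |\alpha_i-\eta-v_{a+1}|+|\zeta_i-z|\leq\theta(1+v_{a+1}),\qquad
  |\beta_i-\eta-u_{a-1}|\leq\theta(1+u_{a-1}).
\]
Work on this event and suppose that $u_a\geq2$, which forces $\eta\leq\frac12$.
Pick $i\in I_a$ with $A_{ii}\geq u_a$.
By \eqref{eq:schur}, $\alpha_i\leq1/A_{ii}\leq\frac12$, and so $v_{a+1}\leq1$.
This in turn gives $|\zeta_i|\geq\tau/2$, and so $u_a\leq\beta_i/|\zeta_i|^2\leq8\tau^{-2}(1+u_{a-1})$.
We have shown that
\[
  u_a\geq2\quad\Longrightarrow\quad v_{a+1}\leq1\ \text{ and }\ u_{a-1}\geq\frac{\tau^2}8u_a-1 .
\]
If some $u_a$ exceeded a large enough constant, then going once around the cycle would give $u_b\geq2$ and $v_b\leq1$ for all $b$.
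This contradicts \eqref{eq:traces}.
The bound on $v_a$ follows by symmetry.
\end{proof}

We next expand $g_i$.
For $i\in I_a$ define
\[
  M_i:=(\EE_ig_i^{-1})^{-1}=\begin{pmatrix}\eta+v_{a+1}'&z\\-\bar z&\eta+u_{a-1}'\end{pmatrix}^{-1},
  \qquad E_i:=g_i^{-1}-M_i^{-1}.
\]
The matrix $M_i$ is determined by $X'$, its $(1,1)$ entry is $F(u_{a-1}',v_{a+1}')$, and $\EE_iE_i=0$.
The determinant of $M_i^{-1}$ is at least $\eta^2+|z|^2$.
So Lemma~\ref{lem:bounded} gives $M_i\prec(1+\eta)^{-1}$.
By \eqref{eq:abz} we have $E_i\prec\Psi+N^{-1/2}\leq2(1+\eta)\Psi$.
Therefore $M_iE_i\prec\Psi$, and the Neumann series for $g_i=(I+M_iE_i)^{-1}M_i$ yields
\begin{equation}\label{eq:expansion}
  g_i=M_i+O_\prec\Big(\frac\Psi{1+\eta}\Big),\qquad
  g_i=M_i-M_iE_iM_i+O_\prec(\Psi^2).
\end{equation}

Deleting a row and a column changes the partial traces by $O(\Psi^2)$.
Resampling them changes the partial traces by less.

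\begin{lem}\label{lem:resample}
Replace row $i$ and column $i$ of $X$ by an independent copy, and let $\tilde u_b,\tilde v_b$ be the new partial traces.
Then $u_b-\tilde u_b\prec\Psi^3$ and $v_b-\tilde v_b\prec\Psi^3$.
\end{lem}

\begin{proof}
Let $\Pi$ be the coordinate projection with $\Tr\Pi G=Nu_b$.
Write $\Pi=\pi\oplus\Pi'$ in the block decomposition of Lemma~\ref{lem:schur}.
By \eqref{eq:rank2},
\[
  N(u_b-u_b')=\Tr g_i\Gamma,\qquad \Gamma:=\pi-W^*G'\Pi'G'W .
\]
By \eqref{eq:ward} and Lemma~\ref{lem:bounded}, $\|G'\|_\HS^2\prec N/\eta$.
Using also \eqref{eq:lde}, we get
\[
  \|\EE_i\Gamma\|\leq1+\frac{\|G'\|_\HS^2}N\prec\frac{1+\eta}\eta,
  \qquad
  \Gamma-\EE_i\Gamma\prec\frac{\|G'\|\,\|G'\|_\HS}N\prec\frac\Psi\eta .
\]
Together with the first part of \eqref{eq:expansion}, this gives $\Tr g_i\Gamma=\Tr M_i\EE_i\Gamma+O_\prec(\Psi/\eta)$.
Hence
\[
  u_b=u_b'+N^{-1}\Tr M_i\EE_i\Gamma+O_\prec(\Psi^3).
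\]
The first two terms on the right depend only on $X'$, which the resampling leaves unchanged.
So the same formula holds for $\tilde u_b$.
The proof for $v_b$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sce}]
By symmetry it is enough to bound the real random variable
\[
  R:=u_a-F(u_{a-1},v_{a+1}).
\]
Average the $(1,1)$ entry of the second part of \eqref{eq:expansion} over $i\in I_a$.
By Lemma~\ref{lem:schur} and \eqref{eq:lipschitz}, removing the primes in $F(u_{a-1}',v_{a+1}')$ costs $O_\prec(\Psi^2)$.
Thus
\begin{equation}\label{eq:R}
  R=\frac1N\sum_{i\in I_a}Z_i+O_\prec(\Psi^2),\qquad Z_i:=-(M_iE_iM_i)_{11},
\end{equation}
where $\EE_iZ_i=0$ and $Z_i\prec\Psi$.
Let $R_i$ be the value of $R$ after row $i$ and column $i$ are resampled.
It has the same law as $R$, and $R-R_i\prec\Psi^3$ by Lemma~\ref{lem:resample} and \eqref{eq:lipschitz}.
Since $R_i$ does not depend on the original row and column, $\EE[Z_iR_i^{2p-1}]=0$ for every integer $p\geq1$.

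Lemma~\ref{lem:moments} applies to all these variables, because $|R|$, $\|M_i\|$ and $\|G'\|$ are always at most $2/\eta$.
Multiply \eqref{eq:R} by $R^{2p-1}$, take expectations, and use
\[
  |R^{2p-1}-R_i^{2p-1}|\leq2p\,|R-R_i|\,(R^{2p-2}+R_i^{2p-2}).
\]
H\"older's inequality gives, for every $\eps>0$ and large $N$,
\begin{align*}
  \|R\|_{2p}^{2p}
  &\leq\frac1N\sum_{i\in I_a}\big|\EE[Z_i(R^{2p-1}-R_i^{2p-1})]\big|+N^\eps\Psi^2\|R\|_{2p}^{2p-1}\\
  &\leq N^\eps\Psi^4\|R\|_{2p}^{2p-2}+N^\eps\Psi^2\|R\|_{2p}^{2p-1}.
\end{align*}
Hence $\|R\|_{2p}\leq2N^\eps\Psi^2$, and $R\prec\Psi^2$.
\end{proof}

\subsection{Stability}

The next statement is deterministic.

\begin{pr}\label{pr:stability}
Let $|z|\geq\tau$ and $\eta,\eps>0$.
Suppose that numbers $u_a,v_a\in[0,C_0]$ and $m$ satisfy \eqref{eq:traces} and, for all $a$,
\begin{equation}\label{eq:system}
  |u_a-F(u_{a-1},v_{a+1})|\leq\eps,\qquad|v_a-F(v_{a+1},u_{a-1})|\leq\eps .
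\end{equation}
Then
\[
  |m-m_c|\leq C\eps\Big(1+\frac1{m^2+\eta/m_c}\Big).
\]
\end{pr}

\begin{proof}
If $\eta^2+|z|^2$ exceeds a large constant, then by \eqref{eq:lipschitz} the function $F$ is $\frac12$-Lipschitz on $[0,C_0]^2$ for the maximum norm.
Comparing \eqref{eq:system} with $m_c=F(m_c,m_c)$ shows that all $u_a$ and $v_a$ are within $2\eps$ of $m_c$.
So we may assume that $\eta,|z|\leq C$.
Then
\[
  D_a:=(\eta+u_{a-1})(\eta+v_{a+1})+|z|^2\in[\tau^2,C].
\]

\emph{Step 1: $\eta(u_a-v_b)=O(\eps)$ for all $a,b$.}
Let $s:=\max_au_a$ and $t:=\min_av_a$.
The monotonicity of $F$ gives $s\leq F(s,t)+\eps$ and $t\geq F(t,s)-\eps$.
Since $(\eta+t)F(s,t)=(\eta+s)F(t,s)$, we obtain $(\eta+t)s\leq(\eta+s)t+C\eps$.
That is, $\eta(s-t)\leq C\eps$.
The same argument with $u$ and $v$ exchanged gives the opposite bound.

\emph{Step 2: $D_{a+1}=D_a+O(\eps)$.}
Multiply the equation for $u_a$ by $\eta+v_{a+1}$, and the equation for $v_{a+1}$ by $\eta+u_a$:
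\[
  u_a(\eta+v_{a+1})=1-\frac{|z|^2}{D_a}+O(\eps),\qquad
  v_{a+1}(\eta+u_a)=1-\frac{|z|^2}{D_{a+1}}+O(\eps).
\]
By Step~1 the left-hand sides differ by $O(\eps)$.
The claim follows because $|z|\geq\tau$.

\emph{Step 3: $u_a=m+O(\eps)$ and $v_a=m+O(\eps)$.}
With $D:=D_1$, Step~2 and \eqref{eq:system} give $Du_a=\eta+u_{a-1}+O(\eps)$ for all $a$.
So the differences $d_a:=u_a-u_{a-1}$ satisfy $d_{a-1}=Dd_a+O(\eps)$.
Summing around the cycle,
\[
  0=\sum_{j=0}^{n-1}d_{a-j}=(1+D+\cdots+D^{n-1})d_a+O(\eps).
\]
As $D>0$, we get $d_a=O(\eps)$.
The same argument applies to $v$, and \eqref{eq:traces} gives the claim.

\emph{Step 4.}
By Step~3 and \eqref{eq:lipschitz}, $m=F(m,m)+O(\eps)$.
Clearing the denominator,
\[
  m\big((\eta+m)^2+|z|^2-1\big)-\eta=O(\eps).
\]
Substitute $|z|^2-1=\eta/m_c-(\eta+m_c)^2$ from \eqref{eq:mc}.
The left-hand side becomes
\[
  (m-m_c)\Big(m(2\eta+m+m_c)+\frac\eta{m_c}\Big),
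\]
and the second factor is at least $m^2+\eta/m_c$.
\end{proof}

\subsection{Strong concentration}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Fix $\eps\in(0,\gamma)$.
By Lemma~\ref{lem:bounded}, Theorem~\ref{thm:sce} and Proposition~\ref{pr:stability}, for each $z$ and $\eta$ we have w.o.p.
\begin{equation}\label{eq:almost}
  |m-m_c|\leq\frac{N^\eps}{N\eta}\Big(1+\frac1{m^2+\eta/m_c}\Big).
\end{equation}
It remains to bound $m^2+\eta/m_c$ from below by a constant.
If $|z|\geq1+\tau$ or $\eta\geq\sqrt\tau/4$, this follows from \eqref{eq:mcbounds}.

Suppose that $|z|\leq1-\tau$ and $\eta<\sqrt\tau/4$.
Put $\eta_l:=2^l\eta$ for $0\leq l\leq L$, where $\eta_L\in[\sqrt\tau/4,\sqrt\tau/2)$.
Then w.o.p.\ \eqref{eq:almost} holds at every $\eta_l$.
By \eqref{eq:mcbounds}, $m_c(z,\eta_l)\geq\sqrt\tau/2$ for all $l$.
We claim that $m(z,\eta_l)\geq\sqrt\tau/4$ for all $l$.
For $l=L$ this holds because the right-hand side of \eqref{eq:almost} is $o(1)$.
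If it holds for $l+1$, then the definition of $m$ gives
\[
  m(z,\eta_l)\geq\tfrac12m(z,\eta_{l+1})\geq\sqrt\tau/8 .
\]
So the right-hand side of \eqref{eq:almost} at $\eta_l$ is at most $CN^{\eps-\gamma}$, and the claim holds for $l$.
The case $l=0$ completes the proof.
\end{proof}

\section{The smallest singular value on a circle}
\label{sec:smallest}

In this section we prove Theorem~\ref{thm:smallest}; the results of Section~\ref{sec:concentration} are not used.
Let $\Cc$ be the circle of radius $r=N^{-K}$ around $w$.
Put $k:=\lceil(\log N)^2\rceil$ and $\eps:=N^{-\Lambda k}$, where the constant $\Lambda$ is chosen below.
Write $P=X_1Q$, with $Q=I$ if $n=1$.
For $1\leq i\leq N$ let
\[
  q_i(t):=\adj(P-t)e_i,\qquad t\in\CC,
\]
be column $i$ of the adjugate matrix, so that
\begin{equation}\label{eq:adjugate}
  (P-t)q_i(t)=\chi(t)e_i .
\end{equation}
This is a vector-valued polynomial of degree less than $N$.
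It is not zero, since its $i$th coordinate is the characteristic polynomial of a minor of $P$.
Its coordinates are cofactors of row $i$ of $P-t$.
Therefore $q_i$ \emph{does not depend on row $i$ of $X_1$}.

\begin{lem}\label{lem:adjugate}
If $\Lambda$ is large enough, then for each $i$ the event
\[
  \Bc:=\Big\{\|X\|\leq N,\ \max_\Cc|\chi|\leq\eps\max_\Cc|q_i|\Big\}
\]
has probability at most $e^{-ck}$.
\end{lem}

\begin{proof}
Let $x$ be row $i$ of $X_1$, and condition on all other entries of $X$.
Then $Q$ and $q:=q_i$ are deterministic.
The constants $C,C_1$ below do not depend on $\Lambda$.

\emph{Step 1: approximate eigenvectors.}
The function $\theta\mapsto q(w+re^{\sqrt{-1}\theta})$ is a trigonometric polynomial with frequencies $0,\ldots,N-1$.
Its Fourier coefficients have norm at most $\max_\Cc|q|$, so its derivative has norm at most $\frac12N^2\max_\Cc|q|$.
Hence $|q|\geq\frac12\max_\Cc|q|$ on an arc of angle $N^{-2}$.
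Choose points $w_1,\ldots,w_k$ on this arc, at mutual distances at least $rN^{-3}$, and put $y_j:=q(w_j)/|q(w_j)|$.
These points and unit vectors are deterministic.
On $\Bc$, \eqref{eq:adjugate} gives
\begin{equation}\label{eq:eigen}
  |Py_j-w_jy_j|\leq2\eps,\qquad 1\leq j\leq k .
\end{equation}

\emph{Step 2: linear independence.}
Let $V$ be the deterministic $N\times k$ matrix with columns $Qy_1,\ldots,Qy_k$.
We may assume that $\Bc$ occurs for some value of $x$.
We use one such value to bound the smallest singular value of $V$.
Consider the interpolation polynomials
\[
  \ell_j(t):=\frac t{w_j}\prod_{l\neq j}\frac{t-w_l}{w_j-w_l}.
\]
They have degree $k$.
Their coefficients are at most $N^{Ck}$, because $\tau/2\leq|w_l|\leq N^{n+2}$ and $|w_j-w_l|\geq N^{-K-3}$.
Since $\|P\|\leq N^n$, a telescoping sum and \eqref{eq:eigen} give $|P^sy_l-w_l^sy_l|\leq N^{Ck}\eps$ for $s\leq k$.
Hence
\[
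  |\ell_j(P)y_l-\delta_{jl}y_j|\leq N^{Ck}\eps .
\]
Since $\ell_j(t)$ is divisible by $t$ and $P=X_1Q$, we also have $|\ell_j(P)y|\leq N^{Ck}|Qy|$ for every vector $y$.
Apply both bounds to $y=\sum_l\xi_ly_l$, where $\xi\in\CC^k$ is arbitrary.
This gives $|\xi_j|\leq N^{Ck}(|V\xi|+\eps|\xi|)$ for each $j$, and therefore
\[
  |\xi|\leq N^{C_1k}(|V\xi|+\eps|\xi|).
\]
Choose $\Lambda:=C_1+1$.
Then the smallest singular value of $V$ is at least $\kappa:=\frac12N^{-C_1k}$.

\emph{Step 3: the remaining row.}
The $i$th coordinate of $Py_j$ is $xQy_j=(xV)_j$.
Let $b$ be the deterministic row vector with coordinates $b_j:=w_j(y_j)_i$.
On $\Bc$, \eqref{eq:eigen} implies
\[
  |xV-b|\leq2\sqrt k\,\eps\leq\frac\kappa{2N\sqrt k}.
\]
By Lemma~\ref{lem:odlyzko}, this has probability at most $e^{-ck}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smallest}]
Since $e^{-ck}$ decays faster than any power of $N$, w.o.p.\ we have $\|X\|\leq N$ and, for all $i$,
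\[
  |\adj(P-w_*)e_i|\leq\max_\Cc|q_i|\leq\eps^{-1}\max_\Cc|\chi|=\eps^{-1}|\chi(w_*)| .
\]
As $\chi(w_*)\neq0$, this gives $\|(P-w_*)^{-1}\|\leq\sqrt N/\eps$.
The same argument applies to each cyclic product $P_a$.
They all have characteristic polynomial $\chi$, so the same point $w_*$ serves for all of them.
Hence $\|(X^n-w_*)^{-1}\|\leq\sqrt N/\eps$.
Finally,
\[
  (X-z_*)^{-1}=(X^{n-1}+z_*X^{n-2}+\cdots+z_*^{n-1})(X^n-w_*)^{-1},
\]
and so $s_1(z_*)\geq N^{-C}\eps\geq e^{-C(\log N)^3}$.
\end{proof}

\end{document}
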